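\documentclass[preprint,11pt,3p]{elsarticle}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rmk}{Remark}
\newdefinition{ex}{Example}
\newproof{pf}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\est}{\operatorname{est}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sep}{\operatorname{sep}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\inn}{\operatorname{int}}

\begin{document}

\begin{frontmatter}

\title{The critical bit rate for exponential state estimation: volume, curvature and coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

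\begin{abstract}
We determine the smallest bit rate above which the state of a smooth nonlinear system can be estimated with a prescribed exponential accuracy. For $\CC^\infty$-systems in any dimension, with no hyperbolicity and no invariant volume, it is the exponential growth rate of $\int\sqrt{\det(G_n+H_n)}$. Here $G_n$ is a weighted observability Gramian and $H_n$ is a curvature term obtained from the second variational equation. The formula follows from a volume lemma valid at every point, which also yields a coding scheme for every rate above the critical one. We further show that on trapping regions the critical rate is a convex function of the exponent, that the curvature term cannot be omitted, and that the rate is not upper semicontinuous in the $\CC^\infty$-topology.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A sensor that reports through a digital channel can send only finitely many bits per unit of time, while an unstable plant keeps turning small uncertainties into large ones. For linear plants, the data-rate theorem locates the balance at the sum of the logarithms of the moduli of the unstable eigenvalues, see the survey \cite{NFZE}. For nonlinear plants, the threshold is usually an entropy, defined by counting distinguishable trajectories. The difficulty is to express this count through the equations of the system.

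Which entropy appears depends on the objective. Keeping the estimation error small requires the topological entropy \cite{Sav,MPo}. A robust version of this objective leads to the restoration entropy, for which formulas are known \cite{KMP}. Liberzon and Mitra \cite{LMi} asked for an error that decays like $\rme^{-\alpha t}$ for all initial states in a compact set $K$. They introduced the \emph{estimation entropy} $h_{\est}(\alpha,K)$ as a lower bound for the necessary rate, and they gave an algorithm whose rate matches a Lipschitz-type upper bound for it.

Kawan \cite{Kaw} connected this quantity with the $\alpha$-entropy of Thieullen \cite{Thi}. For diffeomorphisms that preserve a measure with bounded density, he bounded it from below by the integral of $\sum_i(\lambda_i+\alpha)^+$, where the $\lambda_i$ are the Lyapunov exponents. This bound is in general strict. He left open the problem of finding a general formula for the critical rate with an associated algorithm, and the question whether the rate depends continuously on the system when $\alpha>0$. Later work includes variational principles in topological settings, see for instance \cite{CKX}.

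For $\alpha=0$ there is a model for such a formula. Building on Przytycki \cite{Prz}, Newhouse \cite{New} and Yomdin \cite{Yom}, Kozlovski \cite{Koz} proved that the topological entropy of a $\CC^\infty$-map $f$ of a compact manifold is the growth rate of $\int\max_k\|\wedge^k\rmD f^n\|$. See \cite{Zan} for a recent version on surfaces in finite smoothness. The upper bound for the entropy in these results comes from invariant measures and Pesin theory. Neither is directly available when the accuracy or the dynamics changes with time. For non-autonomous systems, the relation between entropy and volume growth was raised as a question in \cite{Dah}.

In this paper we give a formula for all $\alpha\geq0$ and all smooth systems $\phi_t$, autonomous or not. The weighted trajectories $(\rme^{\alpha t}\phi_t(x))_{0\leq t\leq n}$ form a submanifold of a Euclidean space. Let $G_n$ be its induced metric and $H_n$ the metric induced by its Gauss map. If $K$ is a compact manifold or a trapping region of a $\CC^\infty$-map, our result reads
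\begin{equation}\label{eq_main}
 h_{\est}(\alpha,K)=\limsup_{n\to\infty}\frac1n\log\int_K\sqrt{\det(G_n+H_n)}\,\rmd m,
\end{equation}
where $m$ is the volume. A variant holds for every compact set $K$. For $\alpha>0$ we construct a coding scheme for each rate above this number. The obvious analogue of Kozlovski's formula is \eqref{eq_main} without $H_n$, and we show that it is false for a differential equation in $\R^5$. The same equation answers the continuity question in the negative.

The main step is to show that the measure with density $\sqrt{\det(G_n+H_n)}$ gives \emph{every} small dynamical ball a mass close to one on the exponential scale. This resembles the volume lemma of Bowen and Ruelle \cite{BRu} for hyperbolic sets. Measuring entropy by the volume of the manifold of trajectories is an idea of Gromov \cite{Gr2}, who treated holomorphic maps. There the manifold is minimal, so its balls cannot have small volume. For real maps they can, and we use the normal Jacobian from Weyl's tube formula \cite{Wey} to show that curvature compensates for the loss. In the other direction, we use Yomdin's parametrizations \cite{Yom,Gr1} to show that the compensation is never too large.

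Section \ref{sec_prelim} fixes the setting and defines $G_n$ and $H_n$. The results are stated and proved in Section \ref{sec_results}. Section \ref{sec_examples} contains examples, and Section \ref{sec_remarks} lists what remains open. Two technical lemmas are proved in the Appendix, Section \ref{sec_appendix}.

\section{Preliminaries}\label{sec_prelim}

{\bf Notation:} Logarithms are natural, so rates are measured in nats and become bits after division by $\log2$. We put $\gr a_n:=\limsup_{n}\frac1n\log a_n$. We write $a\preceq b$ if $a\leq Cn^Cb$ for all $n\geq1$, with $C$ independent of $n$ and of the points, charts and cubes involved. The letters $c,C$ denote positive constants that may change from line to line. The Euclidean norm is $|\cdot|$, the volume of the unit ball in $\R^k$ is $\omega_k$, and $Q:=[0,1]^d$. For a map $u$ we put $\|u\|_r:=\max_{1\leq k\leq r}\sup\|\rmD^ku\|$. If $u$ is defined on $Q$, then $\Jac u:=|\partial_1u\wedge\cdots\wedge\partial_du|$.\\

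Throughout, $f_t:\R^N\to\R^N$, $t=0,1,2,\ldots$, are $\CC^\infty$-maps with $\sup_t\|f_t\|_r<\infty$ for every $r$. We put $\phi_0:=\mathrm{id}$ and $\phi_{t+1}:=f_t\circ\phi_t$. The initial states lie in a nonempty compact subset $K$ of a smooth submanifold $M\subset\R^N$ of dimension $d\geq1$, which has no boundary and is closed as a subset. Its volume measure is $m$, and interiors are taken in $M$. We call $K$ a \emph{trapping region} if $f_t\equiv f$ and $f(K)\subset\inn K$.

This setting contains the smooth cases of \cite{LMi,Kaw} in which orbits stay bounded. A smooth map of a compact manifold is included by embedding the manifold and extending the map, and then $K=M$ is a trapping region. A smooth differential equation on $\R^d$ for which the orbit of $K$ is bounded is included by cutting off the vector field and taking the time-one map. Neither passing to an equivalent metric nor passing to the time-one map changes the estimation entropy \cite[Sec.~3]{Kaw}.

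For $\alpha\geq0$ define
\[
 d_n^\alpha(x,y):=\max_{0\leq t\leq n}\rme^{\alpha t}|\phi_t(x)-\phi_t(y)|.
\]
The open ball in $M$ for this metric is $B^n_\alpha(x,\ep)$, and $B^n_\alpha(K,\ep):=\bigcup_{x\in K}B^n_\alpha(x,\ep)$. Let $\Sep(n,\ep,\alpha,K)$ be the largest number of points in $K$ with mutual $d_n^\alpha$-distances at least $\ep$. The estimation entropy is
\[
 h_{\est}(\alpha,K):=\lim_{\ep\downarrow0}\ \gr\Sep(n,\ep,\alpha,K).
\]
For $\alpha=0$ it is the topological entropy of the system on $K$.

For $n\geq1$ put $N_n:=N(n+1)$ and
\[
 \Phi_n=\Phi_n^\alpha:M\to\R^{N_n},\qquad \Phi_n(x):=\bigl(\rme^{\alpha t}\phi_t(x)\bigr)_{t=0}^n.
\]
The first block of $\Phi_n$ is the inclusion of $M$, so $\Phi_n$ is an embedding with closed image. Also $d^\alpha_n(x,y)\leq|\Phi_n(x)-\Phi_n(y)|$. The induced metric is the weighted observability Gramian
\[
 G_n(v,v):=\sum_{t=0}^n\rme^{2\alpha t}|\rmD\phi_t(x)v|^2,\qquad v\in T_xM.
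\]
Let $\II$ be the second fundamental form of $\Phi_n$ and $e_1,\ldots,e_d$ a $G_n$-orthonormal basis of $T_xM$. We define
\[
 H_n(v,v):=\sum_{i=1}^d|\II(v,e_i)|^2.
\]
In local coordinates, with $(G^{kl})$ the inverse of $G_n$ and $\perp$ the projection onto the normal space,
\begin{equation}\label{eq_coord}
 (H_n)_{ij}=\sum_{k,l}G^{kl}\bigl\langle(\partial_i\partial_k\Phi_n)^\perp,(\partial_j\partial_l\Phi_n)^\perp\bigr\rangle.
\end{equation}
Let $\mu_n^\alpha$ be the Riemannian volume of $G_n+H_n$. Thus $\mu_n^\alpha=\rho_nm$ with $\rho_n:=\sqrt{\det(G_n+H_n)}$, where determinants refer to a Euclidean orthonormal basis of $T_xM$.

We need two elementary facts. First, consider the Gauss map $\gamma:=\rmD\Phi_ne_1\wedge\cdots\wedge\rmD\Phi_ne_d$, which is locally defined up to sign and has values in the unit sphere of $\wedge^d\R^{N_n}$. Its derivative in direction $v$ is a sum of $d$ mutually orthogonal terms, in the $i$-th of which the $i$-th factor is replaced by $\II(v,e_i)$. Hence $|\rmD\gamma\,v|^2=H_n(v,v)$, that is,
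\begin{equation}\label{eq_gauss}
 G_n+H_n\ \text{ is the metric induced by }(\Phi_n,\gamma).
\end{equation}
Second, let $L\geq1$ be a common Lipschitz constant of the $f_t$, and put
\[
 \Lambda:=\alpha+\log L,\qquad A:=d(2\Lambda+1).
\]
The chain rule gives $\|\rmD\phi_t\|\leq L^t$ and $\|\rmD^2\phi_t\|\leq CtL^{2t}$. Since $G_n(v,v)\geq|v|^2$, formula \eqref{eq_coord} shows that $(G_n+H_n)(v,v)\preceq\rme^{4\Lambda n}|v|^2$ on each compact set $M_0\subset M$. Therefore
\begin{equation}\label{eq_crude}
 \sup_{M_0}\rho_n\leq C\rme^{An}.
\end{equation}

\section{Results and proofs}\label{sec_results}

We begin with the volume lemma. It has no exceptional set of points.

\begin{thm}\label{thm_vol}
Let $\alpha\geq0$.
\begin{enumerate}
\item[(a)] For all $x\in M$, $n\geq1$ and $0<\ep\leq1$,
\[
 \mu_n^\alpha\bigl(B^n_\alpha(x,\ep)\bigr)\geq\Bigl(\frac{\ep}{2N_n}\Bigr)^d.
\]
\item[(b)] For every $\eta>0$ there is $\ep_0>0$ such that for each $\ep\in(0,\ep_0]$ there is $C$ with
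\[
 \mu_n^\alpha\bigl(B^n_\alpha(x,\ep)\bigr)\leq C\rme^{\eta n}\quad\text{for all }x\in K,\ n\geq1.
\]
If $\alpha>0$, this holds for each $\ep>0$.
\end{enumerate}
\end{thm}

\begin{pf}
Part (a) is proved in Step 1, and part (b) in Steps 2 to 4.

\emph{Step 1.} Let $y\in\R^{N_n}$ with $|y-\Phi_n(x)|<\ep/2$, and let $\Phi_n(x')$ be a point of the closed set $\Phi_n(M)$ nearest to $y$. Then $\xi:=y-\Phi_n(x')$ is a normal vector with $|\xi|<\ep/2$. Moreover $|\Phi_n(x')-\Phi_n(x)|<\ep$, so $x'\in B^n_\alpha(x,\ep)$. Hence the map $(x',\xi)\mapsto\Phi_n(x')+\xi$, defined on the normal disc bundle of radius $\ep/2$ over $B^n_\alpha(x,\ep)$, covers a Euclidean ball of radius $\ep/2$.

With respect to the $G_n$-volume in the base and Lebesgue measure in the fibers, this map has Jacobian $|\det(I-S_\xi)|$. Here $S_\xi$ is the shape operator, $G_n(S_\xi v,v')=\langle\II(v,v'),\xi\rangle$. For $|\xi|\leq1$,
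\[
 G_n(S_\xi v,S_\xi v)=\sum_i\langle\II(v,e_i),\xi\rangle^2\leq H_n(v,v).
\]
So the squared $G_n$-length of $(I-S_\xi)v$ is at most $2(G_n+H_n)(v,v)$, which gives
\[
 |\det(I-S_\xi)|\sqrt{\det G_n}\leq2^{d/2}\rho_n.
\]
By the area formula,
\[
 \omega_{N_n}(\ep/2)^{N_n}\leq2^{d/2}\,\omega_{N_n-d}\,(\ep/2)^{N_n-d}\,\mu_n^\alpha\bigl(B^n_\alpha(x,\ep)\bigr).
\]
The unit ball in $\R^k$ contains the double cone over its equatorial ball, so $\omega_k\geq(2/k)\omega_{k-1}$. Thus $\omega_{N_n}/\omega_{N_n-d}\geq(2/N_n)^d$, and (a) follows.

\emph{Step 2.} Fix an integer $r\geq3$ so large that
\begin{equation}\label{eq_etar}
 \eta_r:=\frac{d\Lambda+1}{r}+\frac{Ad(d+1)}{r-2}<\eta.
\end{equation}
We take $\ep_0$ from Lemma \ref{lem_charts} in the Appendix. By that lemma, $B^n_\alpha(x,\ep)$ is covered by the images of at most $C\rme^{(d\Lambda+1)n/r}$ maps $\psi:Q\to M_0$, where $M_0$ is a fixed compact set, such that $u:=\Phi_n\circ\psi$ satisfies $\|u\|_r\preceq1$. It suffices to prove for each of these maps that
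\begin{equation}\label{eq_onechart}
 \mu_n^\alpha(\psi(Q))\leq\int_Q(\rho_n\circ\psi)\Jac\psi\preceq\rme^{Ad(d+1)n/(r-2)}.
\end{equation}
The first inequality is the area formula. Put
\[
 w:=\partial_1u\wedge\cdots\wedge\partial_du,\qquad\tau:=\rme^{-An}.
\]
Since $\psi$ is the first block of $u$, we have $\Jac\psi\leq|w|$. By \eqref{eq_crude}, the set $\{|w|<\tau\}$ contributes at most $C$ to the integral.

On $\{|w|\geq\tau\}$ the map $\psi$ is a local diffeomorphism, and by \eqref{eq_gauss} the integrand is $\Jac(u,w/|w|)$. We regularize the Gauss map by means of
\[
 \Pi(w):=\frac{w}{\sqrt{|w|^2+\tau^2}},\qquad\text{which satisfies}\quad\|\rmD\Pi\|\leq\tau^{-1},\quad\|\rmD^2\Pi\|\leq6\tau^{-2}.
\]
Where $|w|\geq\tau$, the vector $\Pi(w)$ is the unit vector $w/|w|$ multiplied by a factor of at least $1/\sqrt2$. Radial and spherical derivatives are orthogonal, so the metric induced by $\Pi\circ w$ is at least half of the one induced by $w/|w|$. Consequently,
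\begin{equation}\label{eq_reg}
 \int_Q(\rho_n\circ\psi)\Jac\psi\leq C+2^{d/2}\int_Q\Jac\Theta,\qquad\Theta:=(u,\Pi\circ w).
\end{equation}

\emph{Step 3.} Cut $Q$ into cubes of side $\ell:=1/\lceil\tau^{-(d+1)/(r-2)}\rceil$. On such a cube $Q'$, let $P$ be a Taylor polynomial of $u$ of degree $r-1$. The derivatives of $u-P$ of orders one and two are $\preceq\ell^{r-2}\leq\tau^{d+1}$ on $Q'$. Put
\[
 \tilde w:=\partial_1P\wedge\cdots\wedge\partial_dP,\qquad\tilde\Theta:=(P,\Pi\circ\tilde w).
\]
Then $w$, $\tilde w$ and their first derivatives are $\preceq1$, while $w-\tilde w$ and its first derivative are $\preceq\tau^{d+1}$. The bounds for $\Pi$ give
\[
 \|\rmD\Theta\|+\|\rmD\tilde\Theta\|\preceq\tau^{-1},\qquad\|\rmD\Theta-\rmD\tilde\Theta\|\preceq\tau^{d-1}.
\]
By multilinearity of the wedge product,
\begin{equation}\label{eq_compare}
 |\Jac\Theta-\Jac\tilde\Theta|\preceq1\quad\text{on }Q'.
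\end{equation}

\emph{Step 4.} We claim that $\int_{Q'}\Jac\tilde\Theta\preceq1$. The Jacobian is at most the sum of the absolute values of the $d\times d$ minors of $\rmD\tilde\Theta$. The map $\tilde\Theta$ has $N_n+\binom{N_n}{d}$ components, so the number of minors is $\preceq1$. Each minor is the determinant of the derivative of a map $Q'\to\R^d$ formed by $d$ of these components. The integral of its absolute value equals the integral over $b\in\R^d$ of the number of regular preimages of $b$.

Each component ranges in an interval of length $\preceq1$, so it remains to bound the number of regular preimages. After adding one variable $s>0$, they become nondegenerate solutions of $d$ equations of the form $P_i=b_i$ or $\tilde w_J=b_Js$, together with $s^2=|\tilde w|^2+\tau^2$. These are $d+1$ polynomial equations of degree at most $2dr$ in $d+1$ unknowns. By B\'ezout's theorem there are at most $(2dr)^{d+1}$ such solutions. This proves the claim.

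Summing over the $\ell^{-d}$ cubes and using \eqref{eq_compare}, we get $\int_Q\Jac\Theta\preceq\ell^{-d}$. With \eqref{eq_reg}, this is \eqref{eq_onechart}. \qed
\end{pf}

The next theorem is our formula. For a compact set $K'\subset M$ we write
\[
 v(\alpha,K'):=\gr\int_{K'}\sqrt{\det(G_n+H_n)}\,\rmd m.
\]

\begin{thm}\label{thm_formula}
Let $\alpha\geq0$.
\begin{enumerate}
\item[(a)] For every compact $K\subset M$,
\[
 h_{\est}(\alpha,K)=\lim_{\ep\downarrow0}\ \gr\int_{B^n_\alpha(K,\ep)}\sqrt{\det(G_n+H_n)}\,\rmd m.
\]
If $\alpha>0$, the limit over $\ep$ can be replaced by any fixed $\ep>0$, both here and in the definition of $h_{\est}$.
\item[(b)] If $K\subset\inn K'$, then $v(\alpha,K)\leq h_{\est}(\alpha,K)\leq v(\alpha,K')$.
\item[(c)] If $K$ is a trapping region, then $h_{\est}(\alpha,K)=h_{\est}(\alpha,f(K))=v(\alpha,K)$.
\end{enumerate}
\end{thm}

\begin{pf}
(a) The balls of radius $\delta/2$ around the points of a $\delta$-separated set are disjoint. Hence Theorem \ref{thm_vol}(a) gives, for $0<\delta\leq\min\{1,\ep\}$,
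\begin{equation}\label{eq_upper}
 \Sep(n,\delta,\alpha,K)\leq(4N_n/\delta)^d\,\mu_n^\alpha\bigl(B^n_\alpha(K,\ep)\bigr).
\end{equation}
The balls of radius $\ep+\delta$ around the points of a maximal $\delta$-separated subset of $K$ cover $B^n_\alpha(K,\ep)$. Hence Theorem \ref{thm_vol}(b) gives
\[
 \mu_n^\alpha\bigl(B^n_\alpha(K,\ep)\bigr)\leq C\rme^{\eta n}\Sep(n,\delta,\alpha,K)
\]
if $\ep+\delta\leq\ep_0$, and for all $\ep,\delta>0$ if $\alpha>0$. Under the same conditions we obtain
\[
 h_{\est}(\alpha,K)\leq\gr\mu_n^\alpha\bigl(B^n_\alpha(K,\ep)\bigr)\leq\gr\Sep(n,\delta,\alpha,K)+\eta\leq h_{\est}(\alpha,K)+\eta,
\]
where the first inequality follows from \eqref{eq_upper} by letting $\delta\downarrow0$. As $\eta$ is arbitrary, (a) follows.

(b) For small $\ep$ and all $n$ we have $K\subset B^n_\alpha(K,\ep)\subset K'$. Now apply (a).

(c) Split $K$ into finitely many sets of diameter less than $\ep$. Within one of them, two points at $d_n^\alpha$-distance at least $\ep$ have images under $f$ at $d_{n-1}^\alpha$-distance at least $\ep\rme^{-\alpha}$. Hence $h_{\est}(\alpha,K)\leq h_{\est}(\alpha,f(K))$. Since $f(K)\subset\inn K$, part (b) yields
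\[
 v(\alpha,K)\leq h_{\est}(\alpha,K)\leq h_{\est}(\alpha,f(K))\leq v(\alpha,K).
\]
This completes the proof. \qed
\end{pf}

\begin{rmk}
Let $K_s$ be the closed ball of radius $s$ around a fixed point of $M=\R^d$. A monotone function has only countably many jumps, so (b) shows that $h_{\est}(\alpha,K_s)=v(\alpha,K_s)$ for all but countably many $s$. For $\alpha=0$, the theorem is an integral formula for the topological entropy of non-autonomous systems. It gives one answer to the question in \cite{Dah}.
\end{rmk}

\begin{rmk}\label{rmk_finite}
Suppose the maps $f_t$ only have uniformly bounded derivatives up to order $r\geq3$. The proofs then show that the right-hand side in Theorem \ref{thm_formula}(a) lies between $h_{\est}(\alpha,K)$ and $h_{\est}(\alpha,K)+\eta_r$, with $\eta_r=O(1/r)$ as in \eqref{eq_etar}.
\end{rmk}

We now show that this number is the operational threshold. A \emph{scheme of rate $R$} consists of a coder, which assigns an infinite binary sequence to each initial state $x\in K$, and an estimator, which computes $\hat x_t\in\R^N$ from the first $\lfloor Rt/\log2\rfloor$ digits. It \emph{achieves the exponent $\alpha$} if there is $C$ such that
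\[
 |\phi_t(x)-\hat x_t|\leq C\rme^{-\alpha t}\quad\text{for all }x\in K,\ t\geq0.
\]
The necessity part below is essentially the counting argument of \cite{LMi}. The sufficiency part uses $\mu_n^\alpha$ as a prior, in the way that the Jeffreys prior, whose density is the square root of the determinant of the Fisher information, is used in universal coding \cite{Ris}.

\begin{thm}\label{thm_code}
Let $\alpha>0$. A scheme of rate $R$ that achieves the exponent $\alpha$ exists if $R>h_{\est}(\alpha,K)$, and does not exist if $R<h_{\est}(\alpha,K)$.
\end{thm}

\begin{pf}
Write $h:=h_{\est}(\alpha,K)$. If such a scheme exists, two initial states with the same first $\lfloor Rn/\log2\rfloor$ digits have $d_n^\alpha$-distance at most $2C$. So $\Sep(n,3C,\alpha,K)\leq\rme^{Rn}$, and Theorem \ref{thm_formula}(a) gives $h\leq R$.

Now let $R=h+3\eta$ with $\eta>0$. Put $U_n:=B^n_\alpha(K,1/2)$ and consider the probability measure
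\[
 \nu:=\sum_{n\geq1}\frac{1}{n(n+1)}\cdot\frac{\mu_n^\alpha|_{U_n}}{\mu_n^\alpha(U_n)}.
\]
By Theorems \ref{thm_vol}(a) and \ref{thm_formula}(a), there is $c>0$ with
\begin{equation}\label{eq_prior}
 \nu\bigl(B^n_\alpha(x,1/2)\bigr)\geq c\,\rme^{-(h+\eta)n}\quad\text{for all }x\in K,\ n\geq1.
\end{equation}
Choose a sampling period $p$ with $(N+1)\log2\leq\eta p$. For $j\geq1$ the coder rounds each coordinate of $\rme^{\alpha jp}\phi_{jp}(x)$ to a nearest integer, which gives $q_j\in\Z^N$. Define $Y_0:=M$ and
\[
 Y_j(q):=\bigl\{y\in Y_{j-1}:\ |\rme^{\alpha jp}\phi_{jp}(y)-q|_\infty<1\bigr\},\qquad Y_j:=Y_j(q_j).
\]
By induction, $Y_j\supset B^{jp}_\alpha(x,1/2)$. A point of $Y_{j-1}$ belongs to at most $2^N$ of the sets $Y_j(q)$. Therefore the integers
\[
 l_j(q):=\Bigl\lceil\log_2\frac{2^N\nu(Y_{j-1})}{\nu(Y_j(q))}\Bigr\rceil,\qquad\text{where }\nu(Y_j(q))>0,
\]
satisfy Kraft's inequality $\sum_q2^{-l_j(q)}\leq1$. They are thus the word lengths of a prefix code that depends only on $q_1,\ldots,q_{j-1}$. The coder sends the words for $q_1,q_2,\ldots$ without pause.

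The lengths telescope. By \eqref{eq_prior}, the first $j$ words together have length at most
\[
 j(N+1)+\log_2\frac1{\nu(Y_j)}\leq\frac{(h+2\eta)jp+\log(1/c)}{\log2}.
\]
Hence there is $j_0$, independent of $x$, such that for $j\geq j_0$ the estimator knows $q_j$ at time $jp$. It puts $\hat x_{jp}:=\rme^{-\alpha jp}q_j$ and $\hat x_{t+1}:=f_t(\hat x_t)$ until the next sampling time. The error is at most $\sqrt N\rme^{\Lambda p}\rme^{-\alpha t}$. Before time $j_0p$ the estimator outputs the trajectory of any fixed point of $K$, which only affects the constant. \qed
\end{pf}

Finally, we describe how the rate depends on the exponent. Convexity is not visible in the definition, nor in the integrand $\rho_n$.

\begin{thm}\label{thm_convex}
For $0\leq\alpha\leq\beta$ we have
\[
 0\leq h_{\est}(\beta,K)-h_{\est}(\alpha,K)\leq d(\beta-\alpha).
\]
If $K$ is a trapping region, then $\alpha\mapsto h_{\est}(\alpha,K)$ is convex on $[0,\infty)$.
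\end{thm}

\begin{pf}
We have $d_n^\alpha\leq d_n^\beta\leq\rme^{(\beta-\alpha)n}d_n^\alpha$. The first assertion follows from this, from \eqref{eq_upper} with $\delta=\ep\rme^{-(\beta-\alpha)n}$, and from Theorem \ref{thm_formula}(a). By continuity it now suffices to prove convexity on $(0,\infty)$. Let $0<\beta_0<\beta_1$ and $\beta=(1-\theta)\beta_0+\theta\beta_1$ with $0<\theta<1$. Fix $\eta>0$ and put $K_0:=f(K)$.

\emph{Step 1.} We cover $K_0$ by pieces that do not depend on the exponent. Choose $r\geq3$ with $(d\log L+1+d\beta_1)/r<\eta$, and apply Lemma \ref{lem_charts} with exponent $0$. Let $c_0$ be the constant of that lemma. Take $\ep\leq1$ admissible in the lemma and so small that $(c_0+3)\ep$ is less than the distance from $K_0$ to $M\setminus K$, and less than the radius $\ep_0$ of Theorem \ref{thm_vol}(b) for exponent $0$.

Let $E\subset K_0$ be a maximal $\ep$-separated set for $d_n^0$. For each $x\in E$, take those charts $\psi$ from the lemma whose image meets $B^n_0(x,\ep)$. Cut $Q$ into $\preceq\rme^{d\beta_1n/r}$ cubes $Q'$, on each of which a Taylor polynomial $P$ of degree $r-1$ satisfies
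\begin{equation}\label{eq_taylor}
 |\Phi^0_n\circ\psi-P|\leq\rme^{-\beta_1n}.
\end{equation}
We call the sets $Z=\psi(Q')$, together with their polynomials, \emph{pieces}. They cover $K_0$. Each $x\in E$ gives rise to $\preceq\rme^{\eta n}$ pieces, all contained in $B^n_0(x,(c_0+1)\ep)\subset K$.

Let $z\in K$. If a piece of $x\in E$ meets $B^n_0(z,\ep)$, then $B^n_0(x,\ep/2)\subset B^n_0(z,(c_0+3)\ep)$. By both parts of Theorem \ref{thm_vol}, this happens for $\preceq\rme^{\eta n}$ points $x$. So $B^n_0(z,\ep)$ meets $\preceq\rme^{2\eta n}$ pieces.

\emph{Step 2.} For a set $J$ of at most $d$ coordinates of $\R^{N_n}$, let $t(J)$ be the sum of the times to which they belong, and let $P_J$ consist of the corresponding components of $P$. Define
\[
 S(b):=\sum_Z\ \sum_{\#J\leq d}\rme^{b\,t(J)}\Leb(P_J(Q')),
\]
where the term with $J=\emptyset$ is $1$. For $0<b\leq\beta_1$ we claim that
\begin{equation}\label{eq_sandwich}
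 \Sep(n,\sqrt N+3,b,K_0)\leq CS(b)\preceq\rme^{2\eta n}\Sep(n,\ep,b,K).
\end{equation}
Let $P^b$ be $P$ with its $t$-th block multiplied by $\rme^{bt}$. Then $\Leb(P^b_J(Q'))=\rme^{b\,t(J)}\Leb(P_J(Q'))$, and $|\Phi^b_n\circ\psi-P^b|\leq1$ by \eqref{eq_taylor}. Lemma \ref{lem_poly} in the Appendix covers $P^b(Q')$ by $C\sum_J\Leb(P^b_J(Q'))$ unit cubes. This splits $Z$ into as many sets of $d_n^b$-diameter at most $\sqrt N+2$, and proves the first inequality.

For the second, let $F\subset K$ be a maximal $\ep$-separated set for $d_n^b$. Suppose $Z$ meets $k(Z)$ of the balls $B^n_b(z,\ep)$, $z\in F$. Then $P^b_J(Q')$ is covered by $k(Z)$ cubes of side $4$, so its measure is at most $4^dk(Z)$. Since $B^n_b(z,\ep)\subset B^n_0(z,\ep)$, Step 1 gives $\sum_Zk(Z)\preceq\rme^{2\eta n}\#F$. The number of sets $J$ is $\preceq1$, and \eqref{eq_sandwich} follows.

By H\"older's inequality, $S(\beta)\leq S(\beta_0)^{1-\theta}S(\beta_1)^\theta$. Together with \eqref{eq_sandwich} and Theorem \ref{thm_formula}(a),(c), this yields
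\[
 h_{\est}(\beta,K)=h_{\est}(\beta,K_0)\leq(1-\theta)h_{\est}(\beta_0,K)+\theta h_{\est}(\beta_1,K)+2\eta.
\]
Letting $\eta\downarrow0$ completes the proof. \qed
\end{pf}

\section{Examples and discussion of practicality}\label{sec_examples}

We first relate the formula to Lyapunov exponents and evaluate it for a class of nonlinear maps.

\begin{ex}
Let $\sigma_1,\ldots,\sigma_d$ be the singular values of $\rmD\phi_n(x)$ on $T_xM$. Keeping only the terms $t=0$ and $t=n$ of $G_n$, we find
\[
 \rho_n\geq\sqrt{\det G_n}\geq\prod_i\max\{1,\rme^{\alpha n}\sigma_i\}.
\]
Suppose that the limits $\lambda_i=\lim\frac1n\log\sigma_i$ exist and satisfy $\sum_i(\lambda_i+\alpha)^+\geq a$ on a subset of $K$ of positive volume. Egorov's theorem and Theorem \ref{thm_formula}(b) then give $h_{\est}(\alpha,K)\geq a$. For $\CC^\infty$-maps this contains the main inequality of \cite{Kaw}. For a linear system on $M=\R^d$ we have $H_n=0$, and $G_n$ does not depend on the point.
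\end{ex}

\begin{ex}
Let $f$ be a surjective holomorphic self-map of a compact K\"ahler manifold $(M,\omega)$ of complex dimension $k$. Let $d_q$ be the spectral radius of $f^*$ on $H^{q,q}(M)$, so that $\log d_q=\gr\int(f^n)^*\omega^q\wedge\omega^{k-q}$, see \cite{Gue}. We claim that
\begin{equation}\label{eq_kahler}
 h_{\est}(\alpha,M)=\max_{0\leq q\leq k}\,(2q\alpha+\log d_q).
\end{equation}
For $\alpha=0$ this is the theorem of Gromov and Yomdin \cite{Gr2,Yom}.

Up to a factor independent of $n$, the metric $G_n$ is comparable to the metric with K\"ahler form $\Omega_n:=\sum_{t=0}^n\rme^{2\alpha t}(f^t)^*\omega$. So Theorem \ref{thm_formula} gives $h_{\est}\geq\gr\int\Omega_n^k$. The reverse inequality is Gromov's argument. In uniformly bi-Lipschitz holomorphic charts centered at the points $f^t(x)$, the weighted trajectories form a closed complex submanifold of a Euclidean ball of small radius $\ep$, passing through its center. By Lelong's inequality its volume is at least $\pi^k\ep^{2k}/k!$. Hence all small $d_n^\alpha$-balls of a given radius have $\Omega_n$-volume bounded below independently of $n$, and $h_{\est}\leq\gr\int\Omega_n^k$.

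Expanding $\int\Omega_n^k$ gives $\preceq1$ nonnegative terms, indexed by $0=t_0\leq t_1\leq\cdots\leq t_k\leq n$. With $s_i:=t_i-t_{i-1}$, such a term equals
\[
 \rme^{2\alpha\sum_i(k-i+1)s_i}\int(f^{s_1})^*\Bigl(\omega\wedge(f^{s_2})^*\bigl(\omega\wedge\cdots\wedge(f^{s_k})^*\omega\bigr)\Bigr).
\]
Here $(f^{s_i})^*$ acts on $H^{q,q}(M)$ with $q=k-i+1$, where its norm is $\preceq d_q^{s_i}$. Since $\sum_is_i\leq n$ and $d_0=1$, the term is $\preceq\max_q(\rme^{2q\alpha}d_q)^n$. The terms in which $q$ of the times equal $n$ and the others vanish give the matching lower bound. This proves \eqref{eq_kahler}.
\end{ex}

In the last example, and in Kozlovski's theorem, the term $H_n$ has no effect on the growth rate. The next example shows that in general it does.

\begin{ex}\label{ex_ode}
Fix $\alpha>0$ and put $\lambda:=8\alpha$. Let $g$ be a smooth odd function, positive on $(0,5)$, with $g(s)=s$ near $0$, $g=1$ on $[1,4]$ and $g(s)=\alpha(5-s)$ for $s\geq9/2$. Let $\chi_1,\chi_2,\chi_3\geq0$ be smooth even functions with the following properties for $s\geq0$:
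\begin{itemize}
\item $\chi_1=1$ on $[0,1]$, and $\chi_1(s)>0$ exactly for $s<2$;
\item $\chi_2$ is not identically zero and vanishes outside $[2,5/2]$;
\item $\chi_3=1$ on $[4,\infty)$, and $\chi_3(s)>0$ exactly for $s>5/2$.
\end{itemize}
For $\kappa\geq0$ and $(s,a,z,y)\in\R^3\times\R^2$ consider
\begin{align*}
 \dot s&=g(s),\qquad\dot y=-\alpha y,\\
 \dot a&=-\lambda\chi_1(s)a+\lambda\chi_3(s)a(1-a^2),\\
 \dot z&=-3\lambda\chi_1(s)z+\kappa\chi_2(s)|y|^2+\lambda\chi_3(s)z(1-z^2).
\end{align*}
The function $\chi_1+\chi_3$ cannot vanish along a solution for a full time unit. Hence the box $K:=[-6,6]\times[-2,2]^4$ is a trapping region of the time-one map for $\kappa=0$, and so for all small $\kappa$. We prove for small $\kappa$:
\begin{enumerate}
\item[(i)] if $\kappa>0$, then $h_{\est}(\alpha,K)\geq\frac52\alpha$;
\item[(ii)] if $\kappa>0$, then $\gr\int_K\sqrt{\det G_n}\,\rmd m\leq\frac94\alpha$;
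\item[(iii)] if $\kappa=0$, then $h_{\est}(\alpha,K)\leq\frac94\alpha$.
\end{enumerate}
By (i) and (ii), formula \eqref{eq_main} is false without $H_n$. By (i) and (iii), the estimation entropy is not upper semicontinuous along a smooth family of vector fields. In contrast, the topological entropy on a compact manifold is upper semicontinuous in the $\CC^\infty$-topology \cite{Yom,Ne2}.

By symmetry we may assume $s_0\geq0$. For $0<s_0\leq1$, let $\tau\geq0$ be the time at which $s=1$. Then $s_t=\varsigma(t-\tau)$ for a fixed solution $\varsigma$, and $0<\varsigma'(t)\leq C\min\{1,\rme^{-\alpha t}\}$. The time-$b$ map of $\dot u=u(1-u^2)$ is
\[
 \varphi_b(u)=\rme^bu\bigl(1+(\rme^{2b}-1)u^2\bigr)^{-1/2}.
\]
For $t\geq\tau+3$ we therefore have, with positive constants $c_i$ and $b=\lambda(t-\tau-3)+c_4$,
\begin{equation}\label{eq_late}
 a_t=\varphi_b\bigl(c_1\rme^{-\lambda\tau}a_0\bigr),\qquad z_t=\varphi_b\bigl(c_2\rme^{-3\lambda\tau}z_0+\kappa c_3\rme^{-2\alpha\tau}|y_0|^2\bigr).
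\end{equation}

\emph{Proof of (i).} Let $n=2k$ be large and $z_0=0$. Let $\tau$ vary in $[k,k+1]$, $a_0$ in $[0,1]$ and $y_0$ in $[0,1]^2$. By \eqref{eq_late}, the triple $(s_k,a_n,z_n)$ takes all values in a box that does not depend on $k$. A grid in this box with spacings $\rme^{-\alpha k},\rme^{-\alpha n},\rme^{-\alpha n}$ yields $c\,\rme^{5\alpha n/2}$ initial states that are $1$-separated.

\emph{Reduction for (ii) and (iii).} If the $u_t$ are increasing functions of one real variable, with ranges of lengths $l_t$, then the curve $(\rme^{\alpha t}u_t)_t$ has length at most $\sum_t\rme^{\alpha t}l_t$. On the region $s_0\geq1$, the system decouples after a fixed time into five scalar equations, three of which contract at rate $\alpha$. On the region where $s_0=0$ or $\tau\geq n$, it is decoupled up to time $n$, and four equations contract at rate at least $\alpha$. So these two regions contribute $\preceq\rme^{2\alpha n}$, both to the integral and to the size of separated sets.

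It remains to treat the regions $\tau\in[k,k+1]$ with $0\leq k<n$. There we use the coordinates $(\tau,w)$, where $w=(a_0,z_0,y_0)$. The functions $\rme^{\alpha t}y_t$ for all $t$, and $\rme^{\alpha t}a_t$, $\rme^{\alpha t}z_t$ for $t\leq k+4$, have uniformly bounded derivatives. Also $|\partial_\tau(\rme^{\alpha t}s_t)|\leq C\rme^{\alpha k}$. For $t\geq k+4$, the quantities $a_t$ and $z_t$ are increasing functions of $a_{k+4}$ and $z_{k+4}$, respectively.

\emph{Proof of (iii).} If $\kappa=0$, then $|z_t|\leq C\min\{1,\rme^{\lambda(t-4k)}\}$ for $t\geq k+4$. Subdividing according to $w$, $\tau$, $a_{k+4}$ and $z_{k+4}$, we see that the size of a separated set in the region is
\[
 \preceq\rme^{\alpha k}\rme^{\alpha n}\bigl(1+\rme^{\alpha n}\min\{1,\rme^{\lambda(n-4k)}\}\bigr)\leq\rme^{2\alpha n}+\rme^{9\alpha n/4}.
\]
In the last step we used $\min\{1,\rme^x\}\leq\rme^{x/32}$.

\emph{Proof of (ii).} On the region we have
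\[
 G_n\preceq\rme^{2\alpha k}\rmd\tau^2+|\rmd w|^2+\sum_{t=k+4}^n\rme^{2\alpha t}(\rmd a_t^2+\rmd z_t^2).
\]
By the Cauchy--Binet formula, it suffices to bound the integrals of the absolute Jacobians of maps formed by five of the functions $\tau,w_i,a_t,z_t$, multiplied by the corresponding weights $\rme^{\alpha k},1,\rme^{\alpha t},\rme^{\alpha t}$. A nonzero Jacobian involves at most one $a_t$ and one $z_t$. By \eqref{eq_late}, these are algebraic functions of bounded degree in $(\rme^{-\alpha\tau},w)$. By B\'ezout's theorem the number of regular preimages is bounded, so each integral is at most a constant times the measure of the image. If one of the three types $\tau,a_t,z_t$ is absent, the weighted integral is thus at most $C\rme^{2\alpha n}$.

Otherwise the map is $(\tau,a_t,z_{t'},w_i,w_j)$. Since $a_t$ depends only on $\tau$ and $a_0$, neither $w_i$ nor $w_j$ is $a_0$. So one of them is a component $y^i$ of $y_0$. We have $|a_t|\leq C\min\{1,\rme^{\lambda(t-2k)}\}$. Define $\delta>0$ by
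\[
 \delta^2:=\rme^{2\alpha k}\max\{\rme^{-\lambda(t'-k)},\rme^{-3\lambda k}\}.
\]
If $|y^i|\geq C\delta$, the argument $\zeta$ of $\varphi_b$ in the formula for $z_{t'}$ satisfies $\rme^b\zeta\geq c(y^i/\delta)^2$. Since $\varphi_b'(u)\leq C\rme^{-2b}u^{-3}$ for $u>0$, the value $z_{t'}$ is then confined, for fixed $\tau$ and $y^i$, to an interval of length $C(\delta/y^i)^4$. Hence for fixed $\tau$ the pair $(y^i,z_{t'})$ ranges in a set of area at most $C\min\{1,\delta\}$. The weighted integral is therefore at most $C\rme^{X}$, where
\[
 X:=\alpha(k+t+t')+\min\{0,8\alpha(t-2k)\}+\min\{0,\log\delta\}.
\]
If $t'\geq4k$, then $\log\delta=-11\alpha k$, and $X\leq2\alpha n$. If $t'<4k$, then $\log\delta=5\alpha k-4\alpha t'$. We bound the two minima by $1/8$ and $1/4$ of their second entries and obtain
\[
 X\leq2\alpha t+\tfrac14\alpha k\leq\tfrac94\alpha n.
\]
This proves (ii).

Geometrically, the trajectories in (i) come in thin tubes, because the level sets of $|y_0|^2$ that matter are exponentially short circles. The volume of such a tube is proportional to the length of its circles, while the curvature term records that each circle still turns through a full angle.
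\end{ex}

The integrand of \eqref{eq_main} is cheap to evaluate. By \eqref{eq_coord}, it is a function of the inner products of the vectors $\partial_i\Phi_n$ and $\partial_j\partial_k\Phi_n$. These are running sums along one trajectory of the first and second variational equations. Moreover, \eqref{eq_upper} bounds the size of a codebook at every finite horizon, with explicit constants. The integration is the expensive part, since the integral may be dominated by initial states of exponentially small volume. Example \ref{ex_ode} shows that some sensitivity to the model is inherent in the problem.

\section{Concluding remarks}\label{sec_remarks}

We have expressed the critical bit rate for exponential state estimation of a smooth system as the growth rate of an integral of its first two variations, and we have shown that every larger rate can be achieved.

The results have three limitations. Equality is proved for $\CC^\infty$-systems, and in finite smoothness we only have the error bound of Remark \ref{rmk_finite}. The coder of Theorem \ref{thm_code} knows the model and the initial state exactly and computes ahead, and we make no claim about its complexity. Finally, our formula is an integral over initial states. It is not a variational principle over invariant measures, which was also asked for in \cite{Kaw}.

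Example \ref{ex_ode} relies on a tangency, so it is natural to ask whether $H_n$ can be omitted for typical systems. We also do not know whether the upper limit in \eqref{eq_main} is always a limit for autonomous systems.

\section{Appendix}\label{sec_appendix}

\subsection{Parametrizations of dynamical balls}

We use the following theorem of Yomdin and Gromov \cite{Yom}, \cite[Sec.~3]{Gr1}. A complete proof of the algebraic lemma on which it rests is given in \cite{Bur}.

\begin{thm}\label{thm_yg}
For integers $r,d,N\geq1$ and $0<c\leq1$ there is a constant $C_1$ with the following property. Let $\sigma:Q\to\R^N$ be a $\CC^r$-map with $\|\rmD^r\sigma\|\leq T$, where $T\geq1$. Then the preimage of the closed unit ball is covered by the images of at most $C_1T^{d/r}$ maps $\vartheta:Q\to Q$ of class $\CC^r$ with $\|\vartheta\|_r\leq c$ and $\|\sigma\circ\vartheta\|_r\leq1$.
\end{thm}

The usual statement has $T=c=1$, and the general one follows by subdividing cubes. The next lemma is Yomdin's iteration of this theorem, in the form also used by Buzzi \cite{Buz}, adapted to shrinking radii.

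\begin{lem}\label{lem_charts}
Let $\alpha\geq0$ and $r\geq3$. There are $\ep_0,c_0>0$ such that the following holds for each $\ep\in(0,\ep_0]$, and for each $\ep>0$ if $\alpha>0$. There are a constant $C$ and a compact set $M_0\subset M$ such that, for all $x\in K$ and $n\geq1$, the ball $B^n_\alpha(x,\ep)$ is covered by the images of at most $C\rme^{(d\Lambda+1)n/r}$ maps $\psi:Q\to M_0$ of class $\CC^r$ with
\[
 \|\Phi_n\circ\psi\|_r\leq C\sqrt n.
\]
Each image has $d_n^\alpha$-diameter at most $c_0\ep$.
\end{lem}

\begin{pf}
By the chain rule there is $B_r\geq1$ such that $\|u\circ\vartheta\|_r\leq B_r\|u\|_r\|\vartheta\|_r$ whenever $\|\vartheta\|_r\leq1$. Take $C_1$ from Theorem \ref{thm_yg} for $c=1/B_r$. Then composing with one of the maps $\vartheta$ does not increase $\|\cdot\|_r$. Choose an integer $p\geq1$ with $C_1B_r^{d/r}\leq\rme^{p/r}$.

Put $x_t:=\phi_t(x)$, $\delta_j:=\ep\rme^{-\alpha jp}$, $F_j:=f_{jp+p-1}\circ\cdots\circ f_{jp}$ and
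\[
 g_j(v):=\delta_{j+1}^{-1}\bigl(F_j(x_{jp}+\delta_jv)-x_{(j+1)p}\bigr).
\]
Then $\sup\|\rmD^kg_j\|=\rme^{\alpha p}\delta_j^{k-1}\sup\|\rmD^kF_j\|$. So there is $\ep_0>0$, independent of $x$ and $j$, such that $\|g_j\|_r\leq\rme^{\Lambda p}$ whenever $\delta_j\leq\ep_0$. If $\ep\leq\ep_0$, this applies to all $j$. If $\alpha>0$ and $\ep$ is arbitrary, it applies to all but a fixed number of $j$, and for these $\|g_j\|_r\leq C$.

For a map $\psi:Q\to M$ write $\sigma_j:=\delta_j^{-1}(\phi_{jp}\circ\psi-x_{jp})$, so that $\sigma_{j+1}=g_j\circ\sigma_j$. We construct families $\FC_j$ of maps whose images cover $B^{jp}_\alpha(x,\ep)$ and which satisfy $\|\sigma_i\|_r\leq1$ for all $i\leq j$. Let $\FC_0$ be a finite family of smooth maps with $\|\psi\|_r\leq\ep$ whose images cover the closed $\ep$-neighborhood of $K$ in $M$. Let $M_0$ be the union of these images.

For $\psi\in\FC_j$ we have $\|\sigma_{j+1}\|_r\leq B_r\|g_j\|_r$. Apply Theorem \ref{thm_yg} to $\sigma_{j+1}$, and let $\FC_{j+1}$ consist of all resulting maps $\psi\circ\vartheta$. If $\psi(\xi)\in B^{(j+1)p}_\alpha(x,\ep)$, then $|\sigma_{j+1}(\xi)|<1$, so this family has the required properties. Moreover,
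\[
 \#\FC_j\leq C\bigl(C_1B_r^{d/r}\rme^{\Lambda pd/r}\bigr)^j\leq C\rme^{(d\Lambda+1)jp/r}.
\]

Given $n$, we use $\FC_j$ with $j=\lfloor n/p\rfloor$. Let $t=ip+q\leq n$ with $0\leq q<p$. Then
\[
 \rme^{\alpha t}\phi_t\circ\psi=\rme^{\alpha t}F(x_{ip}+\delta_i\sigma_i),
\]
where $F$ is a composition of $q$ of the maps of the system. Since $\rme^{\alpha t}\delta_i=\ep\rme^{\alpha q}$ and $\delta_i\leq\ep$, the derivatives of this map of orders $1,\ldots,r$ are bounded by a constant. The first derivative is bounded by $\ep\rme^{\Lambda p}$. The lemma follows with $c_0=\sqrt d\,\rme^{\Lambda p}$. \qed
\end{pf}

\subsection{Covering the image of a polynomial}

The last lemma is a bound of Vitushkin type, cf.~\cite{YCo,FYo}. We include the proof because we need a constant that does not depend on the dimension of the target.

\begin{lem}\label{lem_poly}
Let $Q'\subset\R^d$ be a closed cube and $P:Q'\to\R^k$ a polynomial map of degree at most $r$. Then $P(Q')$ can be covered by at most $C\sum_{\#J\leq d}\Leb(P_J(Q'))$ closed unit cubes with sides parallel to the axes. Here $C$ depends only on $d$ and $r$, and the term with $J=\emptyset$ is $1$.
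\end{lem}

\begin{pf}
Consider the cubes of the grid $\xi+\Z^k$, where $\xi$ is uniformly distributed in $[0,1]^k$. If one of them meets $P(Q')$, choose a face $F$ of it, possibly the cube itself, that meets $P(Q')$ and has minimal dimension. The affine hull of $F$ is given by fixing a set $J$ of coordinates at a value $b\in\xi_J+\Z^J$. By minimality, $P(Q')$ misses the relative boundary of $F$. Hence some connected component of $P_J^{-1}(b)$ is mapped into the relative interior of $F$. The set $J$, the value $b$ and this component determine $F$, and $F$ belongs to $2^{\#J}$ cubes.

The expected number of values $b\in\xi_J+\Z^J$ in $P_J(Q')$ is $\Leb(P_J(Q'))$, which vanishes if $\#J>d$. If $\#J\leq d$, the number of components of $P_J^{-1}(b)$ is bounded in terms of $d$ and $r$ \cite{Mil}. So the expected number of cubes that meet $P(Q')$ satisfies the stated bound, and hence so does the actual number for some $\xi$. \qed
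\end{pf}

\end{document}
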